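\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\title{Texture zeros and vanishing minors in the seesaw with $\mu\tau$ symmetry up to phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the type-I seesaw in which the Dirac mass matrix is diagonal and $\mu\tau$ symmetry holds only for the moduli of the Dirac and right-handed Majorana mass terms. This class contains both $\mu\tau$ interchange and $\mu\tau$ reflection symmetry, and it allows $\theta_{13}\neq0$ with non-maximal $\theta_{23}$ and $\delta$. Whenever $\theta_{23}\neq45^\circ$, an exact formula gives the absolute neutrino mass in terms of oscillation parameters alone. All patterns of texture zeros and vanishing minors are then classified for normal ordering and $\Sigma\leq0.15$ eV. Exactly four are viable, and each is solved without expanding in any small parameter. Two of them, $M_{e\mu}=0$ and $M_{e\tau}=0$, are impossible under either exact symmetry. With the other five oscillation parameters at their central values, $M_{e\mu}=0$ has a solution with $\delta\simeq214^\circ$, close to the present best fit, and with $m_1\simeq|M_{ee}|\simeq15$ meV.
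\end{abstract}

\section{Introduction}
Oscillation experiments have now measured $\theta_{12}$, $\theta_{13}$ and the two mass-squared differences at the percent level, and they favor normal mass ordering \cite{nufit,juno}. They are insensitive to the absolute mass scale and to the Majorana phases. These quantities can be related to the measured ones by a flavor symmetry, by texture zeros \cite{zeros} or by vanishing minors \cite{minors} of the neutrino mass matrix.

Dev, Gupta and Gautam \cite{dgg} combined these ideas in the type-I seesaw with a diagonal Dirac mass matrix and $\mu\tau$ interchange symmetry. They found five allowed textures. For tribimaximal mixing \cite{tbm}, these leave the lightest mass as the only free parameter. All five have $\theta_{13}=0$ and have since been excluded \cite{daya}.

Three ways of accommodating $\theta_{13}$ are relevant here. The first combines zeros or minors with trimaximal mixing \cite{tm}. It predicts $\sin^2\theta_{12}\simeq0.318$ or $0.341$, which lie about $2\sigma$ and $6\sigma$ above the JUNO value \cite{juno,kang}. The second uses $\mu\tau$ reflection symmetry \cite{refl}. Nishi and collaborators combined it with a zero in the mass matrix \cite{nishi1} or in its inverse \cite{nishi2} and obtained discrete values of the lightest mass. These are the results closest to ours. They require $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$, whereas the best fit for normal ordering is now $\delta\simeq210^\circ$. Small breakings of the reflection symmetry have been treated perturbatively \cite{zhao}. The third way, proposed by Mohapatra and Rodejohann \cite{mr} and developed by Chamoun \textit{et al.} \cite{chamoun}, breaks $\mu\tau$ symmetry by phases alone. Applied to the light mass matrix, it keeps $\theta_{23}$ very close to $45^\circ$ and gives lower bounds on the lightest mass.

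In the present work, we apply the idea of breaking by phases to the seesaw matrices of Ref.~\cite{dgg}. The equalities of moduli then hold for the \emph{inverse} of the light mass matrix. As a result, the mass scale becomes a function of the oscillation parameters before any texture is imposed. We then find all the viable textures for normal ordering and solve them exactly. The matrices of Refs.~\cite{dgg,nishi1,nishi2} are special cases of the class treated here.

We take the charged lepton mass matrix to be diagonal and write the Majorana mass matrix, with entries $M_{\ell\ell'}$, as
\begin{equation}
M_\nu=U\,\mathrm{diag}(m_1,\,m_2e^{2i\alpha},\,m_3e^{2i\beta})\,U^T ,
\label{M}
\end{equation}
up to a rephasing of the three flavors. With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$,
\begin{equation}
U=\begin{pmatrix}
c_{12}c_{13} & s_{12}c_{13} & s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta} & c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta} & s_{23}c_{13}\\
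s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta} & -c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta} & c_{23}c_{13}
\end{pmatrix}.
\label{U}
\end{equation}
We also use $\Delta m^2_{ij}=m_i^2-m_j^2$, $\Sigma=m_1+m_2+m_3$ and
\begin{equation}
u_i=|U_{ei}|^2,\qquad \Delta_i=|U_{\mu i}|^2-|U_{\tau i}|^2,\qquad h_i=1/m_i^2 .
\end{equation}
Throughout, the masses are distinct and all $u_i$ are nonzero, as observed.

\section{Formalism}
Table~\ref{data} lists the oscillation data. This fit favors normal ordering by $\Delta\chi^2=5.0$, which rises to $14.2$ when the tabulated atmospheric results are included \cite{nufit}. All numerical examples below are direct evaluations of our formulas at the inputs in the last column. No fit or scan is involved.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Parameter & Best fit $\pm1\sigma$ & $3\sigma$ range & Input\\
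\hline
$s_{12}^2$ & $0.3039^{+0.0054}_{-0.0055}$ & $0.2875$--$0.3212$ & $0.304$\\
$s_{13}^2$ & $0.02240^{+0.00052}_{-0.00057}$ & $0.02069$--$0.02400$ & $0.0224$\\
$\Delta m^2_{21}$ (meV$^2$) & $74.51^{+0.71}_{-0.69}$ & $72.41$--$76.62$ & $74.5$\\
$\Delta m^2_{31}$ (meV$^2$) & $2514\pm15$ & $2469$--$2563$ & $2514$\\
$s_{23}^2$ & $0.480^{+0.076}_{-0.015}$ & $0.441$--$0.581$ & \\
$\delta$ (degrees) & $207^{+24}_{-38}$ & $117$--$406$ & \\
\hline
\end{tabular}
\caption{NuFIT 7.0 results for normal ordering, variant ATM-IC23 \cite{nufit}.}
\label{data}
\end{center}
\end{table}

The cosmological limit on $\Sigma$ depends on the model. At 95\% C.L. it is $0.059$ eV in a recent $\Lambda$CDM analysis \cite{desi}, which is the minimum allowed by oscillations, and about $0.12$ eV with evolving dark energy \cite{giare}. We call a texture \emph{viable} if it has a solution with normal ordering, with all six parameters in their $3\sigma$ ranges and with $\Sigma\leq0.15$ eV.

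In the type-I seesaw \cite{seesaw}, $M_\nu=-M_DM_R^{-1}M_D^T$. We assume that $M_D$ and $M_R$ are nonsingular and that
\begin{equation}
\begin{gathered}
M_D=\mathrm{diag}(a,b,b'),\qquad |b|=|b'|,\\
|(M_R)_{e\mu}|=|(M_R)_{e\tau}|,\qquad |(M_R)_{\mu\mu}|=|(M_R)_{\tau\tau}| .
\end{gathered}
\label{hyp}
\end{equation}
All phases are arbitrary. The matrix $N=M_\nu^{-1}=-M_D^{-1}M_RM_D^{-1}$ then obeys
\begin{equation}
|N_{e\mu}|=|N_{e\tau}|,\qquad |N_{\mu\mu}|=|N_{\tau\tau}| ,
\label{sym}
\end{equation}
and every nonsingular symmetric $N$ with this property arises in this way. Zeros of $M_R$ are zeros of $N$, that is, vanishing minors of $M_\nu$. Vanishing minors of $M_R$ are zeros of $M_\nu$.

Rephasing the flavors by $\phi_e,\phi_\mu,\phi_\tau$ shifts the phases of $N_{e\mu}$, $N_{e\tau}$ and $N_{\mu\mu}N_{\tau\tau}$ by $\phi_e+\phi_\mu$, $\phi_e+\phi_\tau$ and $2\phi_\mu+2\phi_\tau$. These shifts are independent, so $N$ can be brought to the form
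\begin{equation}
N=\begin{pmatrix}A&B&B\\B&C&D\\B&D&C^*\end{pmatrix},\qquad B\geq0,
\label{N}
\end{equation}
with $A$, $C$ and $D$ complex. Real $C$ gives the interchange symmetry of Ref.~\cite{dgg}. Real $A$ and $D$ give the reflection symmetry.

The entries $A$ and $D$ are precisely those that conserve $L_\mu-L_\tau$. Eq.~(\ref{N}) therefore describes a reflection-symmetric seesaw to which arbitrary $L_\mu-L_\tau$ conserving Majorana masses are added. These may be soft terms, or may come from a reflection-odd singlet like the one that splits the muon and tau masses in Ref.~\cite{mn}. Only Eq.~(\ref{sym}) is used below.

Consider the Hermitian matrix
\begin{equation}
H=N^\dagger N=U\,\mathrm{diag}(h_1,h_2,h_3)\,U^\dagger .
\end{equation}
In the basis of Eq.~(\ref{N}), $(1,0,0)^T$ is an eigenvector of $H$ if $B=0$, and $(0,1,-1)^T$ is one if $C$ is real. In either case some $u_i$ vanishes. Hence
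\begin{equation}
B>0,\qquad \mathrm{Im}\,C\neq0 .
\label{nondeg}
\end{equation}

Since $N$ is symmetric,
\[
H_{\mu\mu}-H_{\tau\tau}=\left(|N_{e\mu}|^2-|N_{e\tau}|^2\right)+\left(|N_{\mu\mu}|^2-|N_{\tau\tau}|^2\right).
\]
Thus Eq.~(\ref{sym}) is equivalent to the pair of conditions
\begin{equation}
H_{\mu\mu}=H_{\tau\tau},\qquad |N_{e\mu}|=|N_{e\tau}| .
\label{pair}
\end{equation}
The first reads $\sum_ih_i\Delta_i=0$ and contains no Majorana phase. Using $\sum_i\Delta_i=0$, it becomes $(h_1-h_2)\Delta_1=(h_2-h_3)\Delta_3$, or
\begin{equation}
\Delta_1=\kappa\Delta_3,\qquad \kappa=\frac{m_1^2}{m_3^2}\,\frac{\Delta m^2_{32}}{\Delta m^2_{21}} .
\label{kappa}
\end{equation}
From Eq.~(\ref{U}),
\begin{align*}
\Delta_1&=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta,\\
\Delta_3&=-c_{13}^2\cos2\theta_{23}.
\end{align*}
For $\theta_{23}=45^\circ$, Eq.~(\ref{kappa}) says that $\cos\delta=0$. For every other $\theta_{23}$ it gives the exact mass formula
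\begin{equation}
r\equiv\frac{m_1^2}{m_3^2}=-\frac{\Delta m^2_{21}}{\Delta m^2_{32}}\;
\frac{s_{12}^2-c_{12}^2s_{13}^2+s_{13}\sin2\theta_{12}\tan2\theta_{23}\cos\delta}{c_{13}^2}.
\label{mass}
\end{equation}
Since $m_1^2=\Delta m^2_{31}\,r/(1-r)$, \emph{the oscillation parameters determine all three masses}. At the best fit, $s_{23}^2=0.48$ and $\delta=207^\circ$, the formula gives $m_1\simeq15$ meV and $\Sigma\simeq86$ meV.

The same relation can be written as
\begin{equation}
\cos\delta=-g\cot2\theta_{23},\qquad
g=\frac{s_{12}^2-c_{12}^2s_{13}^2+\kappa c_{13}^2}{s_{13}\sin2\theta_{12}} .
\label{g}
\end{equation}
For normal ordering, $g$ is positive and increases with $m_1$. The first octant of $\theta_{23}$ then requires $\cos\delta<0$, and the second requires $\cos\delta>0$. An upper limit on $\Sigma$ also limits $\delta$. With our inputs $g=2.095+7.100\,\kappa$, and $\Sigma\leq70$ meV implies $|\cos\delta|\leq7.5\,|\cot2\theta_{23}|$.

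For inverted ordering, $m_1>m_3$. The corresponding $3\sigma$ ranges of Ref.~\cite{nufit} give $\kappa<-32$, $s_{12}^2<0.33$, $c_{13}^2>0.975$ and $s_{13}\sin2\theta_{12}<0.146$. Hence $|g|>210$ and
\begin{equation}
\left|s_{23}^2-\tfrac12\right|<0.0025\qquad\text{(inverted ordering)}.
\label{io}
\end{equation}
Any larger departure from maximal mixing selects normal ordering.

The second condition in Eq.~(\ref{pair}) can also be solved exactly. Define
\begin{gather*}
z_1=\frac1{m_1},\qquad z_2=\frac{e^{-2i\alpha}}{m_2},\qquad z_3=\frac{e^{-2i(\beta-\delta)}}{m_3},\\
p=s_{12}c_{12}(z_2-z_1),\qquad q=s_{13}(z_3-c_{12}^2z_1-s_{12}^2z_2).
\end{gather*}
Inverting Eq.~(\ref{M}) gives
\[
N_{e\mu}=c_{13}(c_{23}p+s_{23}e^{-i\delta}q),\qquad
N_{e\tau}=c_{13}(-s_{23}p+c_{23}e^{-i\delta}q).
\]
Both conditions are linear in the unit vector
\[
\vec K=(\cos2\theta_{23},\ \sin2\theta_{23}\cos\delta,\ \sin2\theta_{23}\sin\delta).
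\]
Explicitly, they read
\begin{equation}
gK_1+K_2=0,\qquad (|p|^2-|q|^2)K_1+2\,\mathrm{Re}(p^*q)K_2+2\,\mathrm{Im}(p^*q)K_3=0 .
\label{lin}
\end{equation}
If $\mathrm{Im}(p^*q)\neq0$, the only solutions are
\begin{equation}
\vec K=\pm\frac{(1,-g,k)}{\sqrt{1+g^2+k^2}},\qquad
k=\frac{2g\,\mathrm{Re}(p^*q)-|p|^2+|q|^2}{2\,\mathrm{Im}(p^*q)} .
\label{K}
\end{equation}
This gives $\theta_{23}$ and $\delta$ in terms of the masses, $\theta_{12}$, $\theta_{13}$, $\alpha$ and $\beta-\delta$. The two signs are related by the exchange of $\mu$ and $\tau$, which acts as
\begin{equation}
\theta_{23}\to90^\circ-\theta_{23},\qquad \delta\to\delta+180^\circ .
\label{swap}
\end{equation}
If $\mathrm{Im}(p^*q)=0$, Eq.~(\ref{lin}) is solved by $\vec K=(0,0,\pm1)$. Further solutions then exist only if the numerator of $k$ also vanishes, in which case the second equation follows from the first.

\section{Results and Discussions}
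From now on the ordering is normal. The matrix of cofactors of Eq.~(\ref{N}) is
\begin{equation}
(\det N)\,M_\nu=\begin{pmatrix}
|C|^2-D^2 & B(D-C^*) & B(D-C)\\
B(D-C^*) & AC^*-B^2 & B^2-AD\\
B(D-C) & B^2-AD & AC-B^2
\end{pmatrix}.
\label{cof}
\end{equation}
Table~\ref{class} lists the six possible zeros and the six possible vanishing minors. By a texture we mean any nonempty set of these twelve conditions. We show that \emph{exactly four textures are viable: the single conditions $(M_R)_{\mu\tau}=0$, $M_{ee}=0$, $M_{e\mu}=0$ and $M_{e\tau}=0$}. Each leaves five real parameters in Eq.~(\ref{N}) for the nine observables.

\begin{table}[h]
\begin{center}
\begin{small}
\begin{tabular}{|l|l|l|l|}
\hline
In $M_R$ & In $M_\nu$ & Condition & Status\\
\hline
zero $e\mu$ or $e\tau$ & minor & $B=0$ & excluded by Eq.~(\ref{nondeg})\\
zero $\mu\mu$ or $\tau\tau$ & minor & $C=0$ & excluded by Eq.~(\ref{nondeg})\\
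zero $ee$ & minor & $A=0$ & excluded for normal ordering\\
zero $\mu\tau$ & minor & $D=0$ & viable\\
\hline
minor $\mu\mu$ & zero & $AC^*=B^2$ & needs $\Sigma>0.15$ eV\\
minor $\tau\tau$ & zero & $AC=B^2$ & needs $\Sigma>0.15$ eV\\
minor $\mu\tau$ & zero & $AD=B^2$ & needs $\Sigma>0.15$ eV\\
minor $ee$ & zero & $D=\pm|C|$ & viable\\
minor $e\mu$ & zero & $D=C^*$ & viable\\
minor $e\tau$ & zero & $D=C$ & viable\\
\hline
\end{tabular}
\end{small}
\caption{Texture zeros and vanishing minors with $\mu\tau$ symmetry up to phases.}
\label{class}
\end{center}
\end{table}

\subsection{Neutrino mass matrices with a vanishing minor}
By Eq.~(\ref{nondeg}), only $A$ or $D$ can vanish.

\medskip\noindent\textbf{\large Case 1: $(M_R)_{ee}=0$}\\
Since $m_1$ is the smallest mass and $u_1>1/2$,
\[
|N_{ee}|\geq\frac{u_1}{m_1}-\frac{u_2}{m_2}-\frac{u_3}{m_3}>\frac{2u_1-1}{m_1}>0 .
\]
This texture is therefore excluded.

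\medskip\noindent\textbf{\large Case 2: $(M_R)_{\mu\tau}=0$}\\
We show that a matrix of this type with given $m_i$, $\theta_{12}$ and $\theta_{13}$ exists if and only if
\begin{equation}
\left|\frac{1-u_1}{m_1}-\frac{1-u_2}{m_2}\right|\leq\frac{1-u_3}{m_3}.
\label{tri}
\end{equation}
At $\theta_{13}=0$ this is the condition for solving the inverse-mass sum rule of Ref.~\cite{dgg}.

Write $f(\lambda)=\prod_i(\lambda-h_i)=\lambda^3-\sigma_1\lambda^2+\sigma_2\lambda-\sigma_3$. The diagonal entries of the adjugate of $\lambda-H$ are (see Ref.~\cite{dptz})
\begin{equation}
[\mathrm{adj}(\lambda-H)]_{\ell\ell}=\sum_i|U_{\ell i}|^2\prod_{j\neq i}(\lambda-h_j).
\label{adj}
\end{equation}
For $\ell=e$ this is the characteristic polynomial $w(\lambda)$ of the $\mu\tau$ block of $H$. Its roots are
\begin{equation}
\lambda_\pm=\frac{S\pm\Lambda}{2},\qquad S=\sum_i(1-u_i)h_i,\qquad
\Lambda=\Big(S^2-4\sigma_3\sum_iu_im_i^2\Big)^{1/2}.
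\end{equation}
The values $w(h_i)=u_if'(h_i)$ alternate in sign, so
\begin{equation}
h_1>\lambda_+>h_2>\lambda_->h_3 .
\label{inter}
\end{equation}
The same values show that the $h_i$ and $\lambda_\pm$ determine the $u_i$.

Now put $D=0$ and $C=x+iy$. The block has diagonal entries $B^2+|C|^2$ and off-diagonal entries $B^2$. Hence
\begin{equation}
|C|^2=\lambda_-,\qquad 2B^2=\Lambda,\qquad d\equiv\det N=A\lambda_--\Lambda x .
\label{BC}
\end{equation}
The invariants $\sigma_1$ and $\sigma_2$ are the sums of the squared moduli of the entries of Eqs.~(\ref{N}) and (\ref{cof}), respectively. This gives
\begin{equation}
\sigma_1=|A|^2+2\lambda_+,\qquad \sigma_2=\lambda_+^2+2\,\mathrm{Re}(A^*d),\qquad \sigma_3=|d|^2 .
\label{sig}
\end{equation}
It follows that
\begin{equation}
W\equiv4\sigma_3(\sigma_1-2\lambda_+)-(\sigma_2-\lambda_+^2)^2
=4\,[\mathrm{Im}(A^*d)]^2=4\Lambda^2x^2(\mathrm{Im}\,A)^2\geq0 .
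\label{W}
\end{equation}

Conversely, suppose that the given $m_i$ and $u_i$ have $W\geq0$. Then there are complex numbers $A$ and $d$ that obey Eq.~(\ref{sig}). Choose their common phase so that $x=(A\lambda_--d)/\Lambda$ is real. Eq.~(\ref{sig}) gives
\begin{equation}
\Lambda^2x^2=\lambda_-^2(\sigma_1-2\lambda_+)-\lambda_-(\sigma_2-\lambda_+^2)+\sigma_3=\Lambda^2\lambda_--f(\lambda_-).
\end{equation}
By Eq.~(\ref{inter}), $f(\lambda_-)>0$. We may thus set $y=\pm\sqrt{f(\lambda_-)}/\Lambda$ and $B=\sqrt{\Lambda/2}$. The resulting matrix obeys Eqs.~(\ref{BC}) and (\ref{sig}), so it has the required $h_i$, $\lambda_\pm$ and $u_i$.

It remains to show that $W\geq0$ is Eq.~(\ref{tri}). With $n_i=1/m_i$, $W$ factorizes as
\[
W=\left[(\lambda_++n_1n_2)^2-n_3^2(n_1+n_2)^2\right]\left[n_3^2(n_1-n_2)^2-(\lambda_+-n_1n_2)^2\right].
\]
The first factor is positive because $\lambda_+>n_2^2$ and $n_2>n_3$. So $W\geq0$ means $\xi_-\leq\lambda_+\leq\xi_+$, where $\xi_\pm=n_1n_2\pm n_3(n_1-n_2)$. Since
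\[
\xi_\pm-h_2=(n_1-n_2)(n_2\pm n_3)>0,
\]
this is the same as $w(\xi_-)\leq0\leq w(\xi_+)$. For $\zeta=(-n_1,n_2,\pm n_3)$ and distinct $i,j,l$, one has $\xi_\pm-h_i=-(\zeta_i+\zeta_j)(\zeta_i+\zeta_l)$. Therefore
\[
w(\xi_\pm)=(\zeta_1+\zeta_2)(\zeta_2+\zeta_3)(\zeta_3+\zeta_1)\sum_i(1-u_i)\zeta_i .
\]
The product in front is positive for both signs, and Eq.~(\ref{tri}) follows.

The other observables are now explicit. Eqs.~(\ref{cof}) and (\ref{BC}) give the effective Majorana mass
\begin{equation}
|M_{ee}|=m_1m_2m_3\,\lambda_- .
\label{mee1}
\end{equation}
As $\theta_{13}\to0$ this tends to $m_1m_2/m_3$, the value in the $D_4$ model of Grimus and Lavoura \cite{d4}. Next, $H_{e\mu}=B(A^*+C)$ and $H_{e\tau}=B(A^*+C^*)$. Subtracting the $\tau$ case of Eq.~(\ref{adj}) from the $\mu$ case at $\lambda=h_3$ gives
\[
\Delta_3f'(h_3)=|H_{e\mu}|^2-|H_{e\tau}|^2=-2\Lambda y\,\mathrm{Im}\,A .
\]
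For $x\neq0$, which is automatic when $W>0$, Eq.~(\ref{W}) then yields
\begin{equation}
\cos2\theta_{23}=\pm\frac{1}{c_{13}^2(h_1-h_3)(h_2-h_3)}
\sqrt{\frac{W\,f(\lambda_-)}{\Lambda^2\lambda_--f(\lambda_-)}} .
\label{t23}
\end{equation}
Eq.~(\ref{g}) gives $\cos\delta$.

With our inputs, Eq.~(\ref{tri}) holds for $m_1$ between about $3.35$ and $7.7$ meV and above about $16.2$ meV. At the ends of these intervals $W=0$ and $A$ is real. These end points are the discrete reflection-symmetric solutions of Ref.~\cite{nishi2}.

\subsection{Neutrino mass matrices with a texture zero}
\noindent\textbf{\large Case 1: $M_{\mu\mu}=0$, $M_{\mu\tau}=0$ or $M_{\tau\tau}=0$}\\
These zeros are known to require large masses \cite{merle}. We need an explicit bound. If $M_{\ell\ell'}=0$ with $\ell,\ell'\in\{\mu,\tau\}$, the Cauchy--Schwarz inequality gives
\[
m_3|U_{\ell3}U_{\ell'3}|\leq m_2\sqrt{(1-|U_{\ell3}|^2)(1-|U_{\ell'3}|^2)} .
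\]
In the $3\sigma$ ranges, $|U_{\mu3}|^2$ and $|U_{\tau3}|^2$ exceed $0.408$, so $m_2/m_3>0.68$. Using $\Delta m^2_{32}>2390$ meV$^2$ and $\Delta m^2_{21}<77$ meV$^2$, we get $m_1>44$ meV, $m_2>45$ meV and $m_3>66$ meV. Hence $\Sigma>0.15$ eV, and these textures are not viable.

\medskip\noindent\textbf{\large Case 2: $M_{ee}=0$}\\
The condition is $\sum_iu_i/z_i=0$. It is the usual triangle with sides $u_im_i$ \cite{merle}, and it fixes
\begin{equation}
\cos2\alpha=\frac{u_3^2m_3^2-u_1^2m_1^2-u_2^2m_2^2}{2u_1u_2m_1m_2},\qquad
z_3=-\frac{u_3}{u_1m_1+u_2m_2e^{2i\alpha}} .
\label{ee}
\end{equation}
With our inputs the triangle closes for $m_1$ between about $2.24$ and $6.34$ meV. Eq.~(\ref{ee}) determines the $z_i$ without reference to $\theta_{23}$ or $\delta$, so it only remains to solve Eq.~(\ref{lin}).

We have
\[
\mathrm{Im}(p^*q)=s_{12}c_{12}s_{13}\,\mathrm{Im}\left[(z_2-z_1)^*(z_3-z_1)\right],
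\]
which vanishes only if the $z_i$ lie on a line. The complex conjugate of the texture condition is $\sum_iu_im_i^2z_i=0$. Its coefficients are positive, so such a line must pass through the origin, and the triangle is then flat. Thus Eq.~(\ref{K}) gives $\theta_{23}$ and $\delta$ in closed form for every $m_1$ inside the interval. At its two ends, $\vec K=(0,0,\pm1)$ gives the reflection-symmetric solutions of Ref.~\cite{nishi1}.

In this interval $g$ runs from about $2.6$ to $5.8$. For $s_{23}^2=0.48$, Eq.~(\ref{g}) then places $\delta$ within $14^\circ$ of $\pm90^\circ$.

\medskip\noindent\textbf{\large Case 3: $M_{e\mu}=0$ or $M_{e\tau}=0$}\\
Here $D=C^*$ or $D=C$. Either exact symmetry would make $C$ real, contrary to Eq.~(\ref{nondeg}). These textures therefore have no viable counterpart in Refs.~\cite{dgg,nishi1,nishi2}. They are exchanged by Eq.~(\ref{swap}), so it is enough to solve $M_{e\mu}=0$.

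If $M_{e\mu}=0$, the $e\mu$ entry of $NM_\nu=1$ reads
\[
N_{e\mu}M_{\mu\mu}+N_{e\tau}M_{\mu\tau}=0 .
\]
Neither of the pairs $(N_{e\mu},N_{e\tau})$ and $(M_{\mu\mu},M_{\mu\tau})$ is zero. So $|N_{e\mu}|=|N_{e\tau}|$ is equivalent to $|M_{\mu\mu}|=|M_{\mu\tau}|$. By Eq.~(\ref{pair}), the texture is realized exactly when Eq.~(\ref{kappa}) holds and the second column of $M_\nu$ is $M_{\mu\mu}(0,1,-e^{i\omega})^T$ for some $\omega$. Multiplying this column by $U^\dagger$ gives
\begin{equation}
m_ie^{i\varphi_i}U_{\mu i}=M_{\mu\mu}\left(U^*_{\mu i}-e^{i\omega}U^*_{\tau i}\right),\qquad
(\varphi_1,\varphi_2,\varphi_3)=(0,2\alpha,2\beta).
\label{col}
\end{equation}
Let $Q=M_\nu M_\nu^\dagger$, so that $Q_{\ell\ell'}=\sum_im_i^2U_{\ell i}U^*_{\ell'i}$. The length of the column fixes $2|M_{\mu\mu}|^2=Q_{\mu\mu}$. Taking squared moduli in Eq.~(\ref{col}), we obtain
\begin{equation}
\mathrm{Re}(e^{i\omega}t_i)=\rho_i,\qquad t_i=U_{\mu i}U^*_{\tau i},\qquad
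\rho_i=\frac{1-u_i}{2}-\frac{m_i^2|U_{\mu i}|^2}{Q_{\mu\mu}} .
\label{rho}
\end{equation}
Conversely, if Eq.~(\ref{rho}) holds, the three phases $\arg M_{\mu\mu}$, $2\alpha$ and $2\beta$ can be chosen to satisfy Eq.~(\ref{col}).

Since $\sum_it_i=\sum_i\rho_i=0$, only $i=1$ and $i=3$ need to be imposed. Here
\begin{align*}
t_1&=-s_{23}c_{23}(s_{12}^2-c_{12}^2s_{13}^2)+s_{12}c_{12}s_{13}(\cos2\theta_{23}\cos\delta-i\sin\delta),\\
t_3&=s_{23}c_{23}c_{13}^2 .
\end{align*}
The two equations are linear in $X=\cos\omega$ and $Y=\sin\omega$. For $\sin\delta\neq0$, a phase $\omega$ exists if and only if
\begin{equation}
X^2+Y^2=1,\qquad X=\frac{\rho_3}{t_3},\qquad
Y=\frac{\rho_1-X\,\mathrm{Re}\,t_1}{s_{12}c_{12}s_{13}\sin\delta}.
\label{rule}
\end{equation}
For $\sin\delta=0$ the conditions are $\rho_1=Xt_1$ and $|X|\leq1$.

With the masses taken from Eq.~(\ref{mass}) and $0<r<1$, Eq.~(\ref{rule}) is a necessary and sufficient sum rule among the six oscillation parameters. Eq.~(\ref{col}) then gives both Majorana phases. Finally, $Q_{e\mu}=M_{e\tau}M^*_{\mu\tau}$ and $Q_{ee}=|M_{ee}|^2+|M_{e\tau}|^2$, so
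\begin{equation}
|M_{ee}|^2=Q_{ee}-\frac{2|Q_{e\mu}|^2}{Q_{\mu\mu}} .
\label{mee2}
\end{equation}

Table~\ref{roots} evaluates the sum rule at the best fit $s_{23}^2=0.48$. On each of the three intervals of $\delta$ shown, $X^2+Y^2-1$ is continuous and changes sign. Each interval therefore contains an exact solution.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Texture & $\delta$ & $m_1$ (meV) & $X$ & $|Y|$ & $X^2+Y^2$\\
\hline
$M_{e\mu}=0$ & $213^\circ$ & $14.90$ & $-0.833$ & $0.562$ & $1.011$\\
 & $214^\circ$ & $14.79$ & $-0.835$ & $0.543$ & $0.993$\\
\hline
$M_{e\mu}=0$ & $255^\circ$ & $6.94$ & $-0.959$ & $0.231$ & $0.972$\\
 & $260^\circ$ & $4.95$ & $-0.978$ & $0.226$ & $1.008$\\
\hline
$M_{e\tau}=0$ & $184^\circ$ & $16.54$ & $-0.845$ & $0.64$ & $1.13$\\
 & $185^\circ$ & $16.53$ & $-0.846$ & $0.51$ & $0.97$\\
\hline
\end{tabular}
\caption{Eqs.~(\ref{mass}) and (\ref{rule}) at $s_{23}^2=0.48$. For $M_{e\tau}=0$, Eq.~(\ref{swap}) is applied first.}
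\label{roots}
\end{center}
\end{table}

\subsection{Simultaneous conditions and predictions}
A texture that contains one of the eight excluded conditions is itself excluded. The other four conditions set $D$ equal to $0$, $\pm|C|$, $C^*$ or $C$. These values are all different because $\mathrm{Im}\,C\neq0$. Hence no texture with two or more conditions is viable, whether they are zeros, minors or a mixture of the two.

Table~\ref{points} gives at least one solution inside the allowed ranges for each of the four remaining textures, which completes the classification. The solutions are examples and do not exhaust the allowed branches. Each has a CP conjugate with all phases reversed.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Texture & $m_1$ & $s_{23}^2$ & $\delta$ & $\Sigma$ & $|M_{ee}|$\\
\hline
$(M_R)_{\mu\tau}=0$ & $3.4$ & $0.457$ & $254^\circ$ & $63$ & $1.6$\\
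$(M_R)_{\mu\tau}=0$ & $25$ & $0.493$ & $228^\circ$ & $107$ & $12.8$\\
$M_{ee}=0$ & $2.3$ & $0.451$ & $255^\circ$ & $61$ & $0$\\
\hline
$M_{e\mu}=0$ & $5.4$ & $0.480$ & $259^\circ$ & $66$ & $2.3$\\
$M_{e\mu}=0$ & $14.8$ & $0.480$ & $214^\circ$ & $84$ & $14.9$\\
$M_{e\tau}=0$ & $16.5$ & $0.480$ & $185^\circ$ & $88$ & $15.7$\\
\hline
\end{tabular}
\caption{Sample solutions, with masses in meV. The fifth input is $m_1$ in the first three rows and $s_{23}^2$ in the last three.}
\label{points}
\end{center}
\end{table}

In the second, fifth and sixth rows, every oscillation parameter lies in its $1\sigma$ interval in Table~\ref{data}. This is impossible with interchange symmetry, which fails on $\theta_{13}$, with reflection symmetry, which fails on $\delta$, and with trimaximal mixing, which fails on $\theta_{12}$. The price is one more real parameter than in Refs.~\cite{nishi1,nishi2}. For the fifth row, Eq.~(\ref{col}) gives $2\alpha\simeq49^\circ$ and $2\beta\simeq126^\circ$. All rows satisfy the cosmological limit for evolving dark energy. None satisfies the $\Lambda$CDM limit of Ref.~\cite{desi}, although the first and third come within a few meV of it.

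These results hold at tree level. One-loop running below the seesaw scale multiplies the rows and columns of $M_\nu$ by real factors \cite{rg}. It preserves every zero and vanishing minor, and in the Standard Model it changes the equalities (\ref{sym}) by relative amounts of order $10^{-5}$. Threshold corrections depend on the model and can be larger \cite{ibe}. They are not included here.

\section{Conclusions}
We have solved the seesaw with a diagonal Dirac mass matrix and $\mu\tau$ symmetry up to phases. For non-maximal $\theta_{23}$, the absolute mass scale is fixed by oscillation parameters through Eq.~(\ref{mass}). Inverted ordering forces $\theta_{23}$ to be almost exactly maximal, and we have not classified its textures. For normal ordering and $\Sigma\leq0.15$ eV, exactly four patterns of zeros and vanishing minors are viable. Two continue textures of Ref.~\cite{dgg} to the measured $\theta_{13}$ and have the known reflection-symmetric solutions as end points. The other two exist only when both symmetries are broken, and they obey an exact sum rule with solutions close to the present best fit. The effective Majorana mass is given in closed form for all four.

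The whole class can be tested. It would be excluded by $\cos\delta<0$ together with $s_{23}^2>0.5025$. If $\theta_{23}$ lies in the first octant instead, precise measurements of $\theta_{23}$ and $\delta$ will give a value of $\Sigma$ to compare with cosmology.

\end{document}
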